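\documentclass[a4paper]{jpconf}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Exact shape of the boson peak in a random matrix model with a fluctuating number of bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vibrational density of states of a three-dimensional amorphous system near the isostatic point is studied by random-matrix methods, without averaging the equations over the positions of the bonds. The problem is solved exactly in a scaling limit with many degrees of freedom per site and a weakly fluctuating density of bonds. The integrated density of states is given by the imaginary part of an eigenvalue of a one-dimensional Schr\"odinger operator. It depends on the mean excess of bonds $\kappa$ and on one new scale $\Lambda$, which is set by the fluctuations. The known shape of the boson peak is the special case $\Lambda=0$. At $\kappa=0$ the known plateau turns into a singularity: the fraction of modes below $\omega$ is proportional to $|\ln\omega|^{-3}$. A semiclassical analysis of the solution shows that the boson-peak frequency is proportional to the Young modulus for $\kappa\gg\Lambda$, but is exponentially smaller than the modulus for $\kappa\ll\Lambda$.
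\end{abstract}

\section{Introduction}

Glasses have more low-frequency vibrations than the Debye law predicts. This excess is seen as the boson peak in $g(\omega)/\omega^2$, where $g(\omega)$ is the vibrational density of states (VDOS). Conyuh, Beltukov and Parshin~\cite{CBP} described it by a random dynamical matrix $\hat M=\hat B\hat B^T$ with a small relative excess $\kappa$ of bonds over degrees of freedom. To leading order in $\kappa$ they found
\begin{equation}
 g_r(\omega)=\frac{2\sqrt{I_1}}{\pi}\sqrt{1-\frac{\omega_c^2}{\omega^2}},\qquad
 \omega>\omega_c=\frac{\kappa}{2\sqrt{I_1}}, \label{eq:old}
\end{equation}
where $I_1\approx0.126365$ is a lattice constant. Below $\omega_c$ only a phonon part of order $\kappa^{1/2}$ remains. The Young modulus is $E=2\kappa$, and the peak lies at $\omega_b=\sqrt{3/2}\,\omega_c\propto E$. A formula that also covers the crossover at $\omega_c$ was obtained in~\cite{CB}. The effective medium theory gives the same scaling~\cite{Wyart,DeGiuli}.

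These theories average over the positions of the bonds before the self-consistent equations are solved. However, a region with fewer bonds has a lower $\omega_c$, and this matters more and more as $\kappa\to0$. In the present paper we keep such regions and find the VDOS exactly for any ratio between the mean excess of bonds and its fluctuations.

Several earlier ideas enter the solution. Inhomogeneous equations for this ensemble were used to study static elasticity in~\cite{CSB}, where the static, source-free form of our Eq.~(\ref{eq:PB}) was derived; see also~\cite{BRB}. A related field theory describes vacancies in a two-dimensional chiral metal~\cite{Ostrovsky}. A random source of the same kind smears the gap of a superconductor, and the resulting tail is known with exponential accuracy~\cite{LO,SF}. Our main tool is the dimensional reduction of Parisi and Sourlas~\cite{PS}, which was related to spectral edges in~\cite{LM,SF}. Its rigorous versions go back to~\cite{KLP,ADG}. The new result is the complete VDOS, Eqs.~(\ref{eq:H})--(\ref{eq:F}), and its consequences.

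\section{Random matrix model}

We take a periodic simple cubic lattice of $N$ sites $r_i$, with unit masses and unit spacing. Each site has $n$ degrees of freedom. The dynamical matrix is $\hat M=\hat B\hat B^T$, and each column of $\hat B$ is one bond. The site $i$ carries $\lfloor n\nu_i\rfloor$ independent columns. In such a column, the $6n$ elements on the neighbors of $i$ are independent centered Gaussian numbers with variance $1/n$. The $n$ elements on the site $i$ are fixed by the sum rule for each component, and all other elements vanish. The covariance of the column is $\hat C_i\otimes\hat 1_n/n$, where
\begin{equation}
 \hat C_i=\sum_{j\sim i}(e_i-e_j)(e_i-e_j)^T .
\end{equation}
Here $j\sim i$ runs over the six neighbors, and $e_i$ are the basis vectors. The model of~\cite{CBP} has $n=1$ and $\nu_i\in\{1,2\}$, and its correlation matrix is $\hat C=\sum_i\hat C_i$. In this notation
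\begin{equation}
 I_1=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\frac{1}{8\sum_{a}\sin^2(k_a/2)} .
\end{equation}

For $n\to\infty$ the pairwise correlations determine the spectrum. Namely, by Theorem~1 of~\cite{WCDS}, for every $z>0$ the normalized trace of $(\hat M+z)^{-1}$ converges almost surely to $m(z)=N^{-1}\operatorname{Tr}\hat G$, where
\begin{equation}
 \hat G=\Big(z+\sum_i\gamma_i\hat C_i\Big)^{-1},\qquad
 P_i[\gamma]\equiv\gamma_i+\gamma_i\operatorname{Tr}\hat C_i\hat G=\nu_i , \label{eq:Dyson}
\end{equation}
and these equations have a unique positive solution $\gamma$. They describe an effective network with springs $\gamma_i+\gamma_j$. For constant $\nu_i=1+\kappa$ they are the equations solved in~\cite{CBP,CB}.

We let the number of bonds fluctuate near the isostatic value:
\begin{equation}
 \nu_i=1+\varepsilon^2h(\varepsilon r_i),\qquad h=\kappa+\xi,\qquad
 \xi(X)=\frac{\sigma}{b^{3/2}}\sum_{p\in\mathbb Z^3}a_p\,\chi\Big(\frac{X-X_0}{b}-p\Big). \label{eq:profile}
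\end{equation}
Here $\kappa\ge0$, $\sigma>0$, and $a_p=\pm1$ are independent fair signs. The function $\chi$ is smooth, has compact support and has unit integral. The shift $X_0$ is uniform in $[0,b)^3$. On a finite lattice the signs are repeated periodically, with $b/\varepsilon$ an integer. The mean excess of bonds is $\varepsilon^2\kappa$, and the strength of the fluctuations, which is the covariance of $\nu_i$ and $\nu_j$ summed over $j$, is $\varepsilon\sigma^2$.

The limits are taken in the order
\begin{equation}
 n\to\infty,\qquad N\to\infty,\qquad \varepsilon\to0,\qquad b\to0 , \label{eq:limits}
\end{equation}
where any limit point may be chosen at the second step. Thus the correlation length $b/\varepsilon$ of the disorder is much larger than the lattice spacing. It is much smaller than the length $1/\varepsilon$ associated with the boson peak.

\section{Density of vibrational states}

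Let $F_\varepsilon(\omega)$ be the disorder-averaged fraction of modes with frequencies up to $\omega$. Introduce the constants
\begin{equation}
 D=I_1+\frac1{12}\approx0.2097,\qquad \Lambda=\frac{\sigma^4}{32\pi^2D^3}\approx0.343\,\sigma^4 ,
\end{equation}
and the operator on the real line
\begin{equation}
 \hat H=-\Lambda\frac{d^2}{d\varphi^2}+V(\varphi),\qquad
 V(\varphi)=e^{\varphi}-\kappa\varphi+I_1z\,e^{-\varphi}. \label{eq:H}
\end{equation}
For $z>0$, let $\lambda(z)$ be its lowest eigenvalue and $\Omega(\varphi)$ its normalized ground state.

Our main result is as follows. In the limit (\ref{eq:limits}), $\varepsilon^{-2}F_\varepsilon(\varepsilon^2\omega)$ converges to a function $F(\omega)$ at all its continuity points, and
\begin{equation}
 \int\frac{dF(\omega)}{\omega^2+z}=\lambda'(z). \label{eq:main}
\end{equation}
The eigenvalue continues analytically to the plane cut along $z\le0$, and
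\begin{equation}
 F(\omega)=\frac1\pi\operatorname{Im}\lambda(-\omega^2+i0),\qquad g(\omega)=F'(\omega). \label{eq:F}
\end{equation}
Multiplying $\kappa$, $\Lambda$ and $\omega$ by $\varepsilon^2$ multiplies $F$ by $\varepsilon^2$, as a shift of $\varphi$ shows. Therefore, these formulas can be read directly in lattice units. The rest of this section proves them. Angular brackets denote the disorder average.

\subsection{Continuum equation}

Fix $z>0$ and a smooth profile $h$ with period $\varepsilon N^{1/3}\ge1$. Let $\psi$ be the periodic solution of
\begin{equation}
 -D\Delta\psi+e^{\psi}-I_1z\,e^{-\psi}=h(X). \label{eq:PB}
\end{equation}
It minimizes a strictly convex functional. By the maximum principle and interior elliptic estimates, $\psi$ and its derivatives are bounded in terms of $z$ and of bounds on $h$ and its derivatives. We show that the solution of Eqs.~(\ref{eq:Dyson}), taken at the spectral parameter $\varepsilon^4z$, obeys
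\begin{equation}
 \gamma_i=\varepsilon^2e^{\psi(\varepsilon r_i)}[1+O(\varepsilon)],\qquad
 \varepsilon^2G_{ii}=I_1e^{-\psi(\varepsilon r_i)}+O(\varepsilon), \label{eq:cont}
\end{equation}
uniformly in $i$ and $N$.

For any positive $\gamma$, the definition of $\hat G$ gives $\varepsilon^4zG_{ii}+\sum_{j\sim i}(\gamma_i+\gamma_j)(G_{ii}-G_{ij})=1$. Subtracting this from $P_i$, we obtain the exact conservation law
\begin{equation}
 P_i-1=\gamma_i-\varepsilon^4zG_{ii}+\sum_{j\sim i}J_{ij},\qquad
 J_{ij}=\gamma_i(G_{jj}-G_{ij})-\gamma_j(G_{ii}-G_{ij})=-J_{ji}. \label{eq:cons}
\end{equation}

First we evaluate it for the trial values $\tilde\gamma_i=\varepsilon^2e^{\psi(\varepsilon r_i)}$, with resolvent $\tilde G$. Put $\delta_{ij}=\psi(\varepsilon r_j)-\psi(\varepsilon r_i)$ and $T_{ij}=(\tilde\gamma_i\tilde\gamma_j)^{1/2}\tilde G_{ij}$. The matrix $\hat T^{-1}$ has the elements $-2\cosh(\delta_{ij}/2)$ between neighbors. Its diagonal elements are $\sum_{j\sim i}(1+e^{\delta_{ij}})+\varepsilon^2ze^{-\psi}$, and here the terms of first order in $\varepsilon$ cancel between opposite neighbors. Hence
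\begin{equation}
 \hat T^{-1}=\hat C+\varepsilon^2\hat W .
\end{equation}
The matrix $\hat W$ is bounded, and so are its derivatives with respect to a continuous shift of the profile $\psi$. Also $\|\hat T\|\le\max_i\tilde\gamma_i/(\varepsilon^4z)=O(\varepsilon^{-2})$.

For $\hat T_0=(\hat C+\varepsilon^2)^{-1}$, the Fourier sums give $\|\hat T_0e_i\|^2=O(1/\varepsilon)$ and $(T_0)_{ii}=I_1+O(\varepsilon)$. The equation for $\hat T_0$ then gives $(T_0)_{ij}=I_1-1/12+O(\varepsilon)$ for neighbors. Now we use the identity $\hat T=\hat T_0-\varepsilon^2\hat T(\hat W-1)\hat T_0$. It shows first that $\|\hat Te_i\|^2=O(1/\varepsilon)$, and then that
\begin{equation}
 T_{ii}=I_1+O(\varepsilon),\qquad T_{ij}=I_1-\tfrac1{12}+O(\varepsilon)\quad(j\sim i). \label{eq:T}
\end{equation}
Under a shift of the profile, $\partial\hat T=-\varepsilon^2\hat T(\partial\hat W)\hat T$. The same bounds show that the first two derivatives of the elements (\ref{eq:T}) are $O(\varepsilon)$. A shift by a lattice step carries these elements into one another. Thus they are values of smooth functions of the position $X=\varepsilon r$, whose first two derivatives are $O(\varepsilon)$.

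On an edge in the positive direction $a$, the current is
\begin{equation}
 J_{ij}=e^{-\delta_{ij}}T_{jj}-e^{\delta_{ij}}T_{ii}+2\sinh(\delta_{ij}/2)\,T_{ij}
 =-\varepsilon D\,\partial_a\psi+O(\varepsilon^2).
\end{equation}
We used $T_{jj}-T_{ii}=O(\varepsilon^2)$ and $T_{ii}+T_{jj}-T_{ij}=D+O(\varepsilon)$. Regarded as a function of the midpoint of the edge, the remainder also has a gradient $O(\varepsilon^2)$. Therefore $\sum_{j\sim i}J_{ij}=-\varepsilon^2D\Delta\psi+O(\varepsilon^3)$. Equations (\ref{eq:PB}) and (\ref{eq:cons}) now give
\begin{equation}
 P_i[\tilde\gamma]=\nu_i+O(\varepsilon^3). \label{eq:res}
\end{equation}

It remains to compare $\tilde\gamma$ with the true solution $\gamma$. Suppose that the maximum $q$ of $\gamma_j/\tilde\gamma_j$ exceeds one and is reached at the site $i$. Then $\hat G^{-1}\le q\,\tilde G^{-1}$ as matrices, so that $\gamma_i\hat G\ge\tilde\gamma_i\tilde G$. It follows that
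\begin{equation}
 P_i[\gamma]-P_i[\tilde\gamma]\ge\gamma_i-\tilde\gamma_i=(q-1)\tilde\gamma_i .
\end{equation}
By Eq.~(\ref{eq:res}), $q-1=O(\varepsilon)$. Exchanging $\gamma$ and $\tilde\gamma$ bounds the ratio from below. The two resolvents then agree, as quadratic forms, up to a factor $1+O(\varepsilon)$. This proves Eq.~(\ref{eq:cont}).

\subsection{White-noise limit}\label{sec:white}

Equation (\ref{eq:PB}) reads $-D\Delta\psi+V'(\psi)=\xi$, and $V''\ge\mu=2\sqrt{I_1z}$. Put $Y=(\mu-D\Delta)^{-1}\xi$ and $v=\psi-Y$. Then
\begin{equation}
 -D\Delta v+V'(v+Y)=\mu Y . \label{eq:v}
\end{equation}
Let $Y$ be any continuous function on $\mathbb R^3$ with $A=\sup_X(|Y(X)|-|X|)<\infty$. Define
\begin{equation}
 w(X)=A+\sqrt{1+X^2}+(3D+|V'(0)|)/\mu .
\end{equation}
Since $w\ge|Y|$ and $\Delta w\le3$, the functions $w$ and $-w$ are a supersolution and a subsolution of Eq.~(\ref{eq:v}). Solving in growing balls, we obtain a solution with $|v|\le w$.

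This solution is unique among functions of at most linear growth. Indeed, the difference of two solutions obeys a linear equation with a potential not less than $\mu$. By the maximum principle, its modulus is below every positive multiple of $\sum_a\cosh(\sqrt{\mu/D}\,X_a)$.

Interior estimates and uniqueness now imply continuity. If $Y$ and $V'$ converge locally uniformly, while $A$ stays bounded and $V''\ge\mu$, then $\psi$ converges locally uniformly. Moreover, $|\psi(0)|\le2A+\mathrm{const}$. In particular, for $N\to\infty$ the periodic solutions converge to a stationary field on $\mathbb R^3$.

For the profile (\ref{eq:profile}) with fixed $X_0$, the field $Y$ is a weighted sum of independent signs. Uniformly in $b$,
\begin{equation}
 \langle Y^2\rangle\le\mathrm{const},\qquad \langle|Y(X)-Y(X')|^2\rangle\le\mathrm{const}\,|X-X'| .
\end{equation}
These bounds follow from the Cauchy--Schwarz inequality and the same bounds for the squared $L^2$ norms of the Yukawa kernel and its increments. Sums of signs are sub-Gaussian. So the usual chaining estimate shows that the fields $Y$ are tight and that $A$ has a Gaussian tail, uniformly in $b$. By the central limit theorem, $Y$ converges in law as $b\to0$ to the field generated by white noise with $\langle\xi(X)\xi(X')\rangle=\sigma^2\delta(X-X')$.

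Thus $\psi(0)$ converges in law, together with all its exponential moments. With Eq.~(\ref{eq:cont}) we get
\begin{equation}
 \varepsilon^2\langle m(\varepsilon^4z)\rangle\to I_1\langle e^{-\psi(0)}\rangle , \label{eq:mlim}
\end{equation}
where $\psi$ solves Eq.~(\ref{eq:PB}) with white noise.

\subsection{Reduction to one dimension}

We claim that $\psi(0)$ has the probability density $\Omega^2$. This is the Parisi--Sourlas reduction for a convex potential. We include a proof in the required infinite-volume form, with their supersymmetry written as a Gaussian integration by parts.

With $D^2/\sigma^2$ as the unit of length, the equation becomes $-\Delta\psi+U'(\psi)=\xi$. Here the noise has unit strength and $U=D^3V/\sigma^4$. We again denote the lower bound on $U''$ by $\mu$. We may assume that $U''$ is also bounded above. Indeed, $U$ is an increasing limit of such smooth potentials. The fields converge by Section~\ref{sec:white}, and the ground states converge as well.

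The response to a square-integrable change of the noise is
\begin{equation}
 \frac{\delta\psi(X)}{\delta\xi(X')}=R(X,X'),\qquad R=[-\Delta+U''(\psi)]^{-1}.
\end{equation}
By the maximum principle, $0\le R\le R_0$ pointwise, where $R_0$ is the square-integrable kernel of $(\mu-\Delta)^{-1}$. The resolvent identity bounds $R_0-R$ by a multiple of $R_0*R_0$. Therefore,
\begin{equation}
 R(X,X')=\frac1{4\pi|X-X'|}+O(1) \label{eq:short}
\end{equation}
with a nonrandom bound on the remainder.

Write $X=(t,y)$ with $y\in\mathbb R^2$, and choose points $X_l=(t_l,0)$ on the axis. Let $\Phi$ be a smooth bounded function of $\psi(X_1),\dots,\psi(X_k)$, with bounded partial derivatives $\Phi_l$. Define
\begin{equation}
 c(X)=\langle\Phi\,\psi(X)\rangle,\qquad
 S(X)=\Big\langle\frac{\delta\Phi}{\delta\xi(X)}\Big\rangle=\sum_l\langle\Phi_lR(X_l,X)\rangle .
\end{equation}
By rotational invariance, both depend only on $t$ and $\rho=|y|$. Gaussian integration by parts gives, in the sense of distributions,
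\begin{equation}
 -\Delta c+\langle\Phi\,U'(\psi(X))\rangle=S . \label{eq:SD}
\end{equation}

A second identity comes from translational invariance. For a smooth compactly supported $\eta$ and a transverse direction $a$,
\begin{equation}
 \Big\langle\Phi\int\psi\,\partial_a\eta\Big\rangle
 =\Big\langle\int\frac{\delta\Phi}{\delta\xi}\,\partial_a(R\eta)\Big\rangle . \label{eq:trans}
\end{equation}
To check it, expand $\Phi$ and $\int\psi\eta$ in Wiener chaos, with symmetric kernels $f_p$ and $f'_p$ of order $p$. A shift of $\eta$ shifts all $p$ arguments of $f'_p$, and the functional derivative of $\int\psi\eta$ is $R\eta$. So both sides equal $\sum_pp\,p!\int f_p\,\partial_af'_p$, where $\partial_a$ acts on the first argument.

The commutator of $-\Delta$ with $y_a$ gives $Ry_a-y_aR=2R\,\partial_aR$. We apply this to $\eta$ and evaluate it at $X_l$, where $y_a=0$. Then the right side of Eq.~(\ref{eq:trans}) equals $\frac12\int Sy_a\eta$. Hence
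\begin{equation}
 \nabla_yc=-\tfrac12\,yS,\qquad \Delta_yc=-S-\tfrac12\rho\,\partial_\rho S ,
\end{equation}
and Eq.~(\ref{eq:SD}) becomes
\begin{equation}
 -\partial_t^2c+\langle\Phi\,U'(\psi(X))\rangle=-\tfrac12\rho\,\partial_\rho S . \label{eq:red}
\end{equation}

Integrate Eq.~(\ref{eq:red}) against a test function $\eta(t)$, moving the derivatives in $t$ onto $\eta$. The left side becomes a function $Q(\rho)$ which is continuous at $\rho=0$. Thus $\int\eta S\,dt=[2Q(0)+o(1)]\ln(1/\rho)$ as $\rho\to0$. On the other hand, Eq.~(\ref{eq:short}) gives
\begin{equation}
 \int\eta S\,dt=\frac{\ln(1/\rho)}{2\pi}\sum_l\eta(t_l)\langle\Phi_l\rangle+O(1).
\end{equation}
Comparing the logarithms, we find that the field $\varphi(t)=\psi(t,0)$ on the axis obeys
\begin{equation}
 \sum_l\eta(t_l)\langle\Phi_l\rangle=4\pi\Big\langle\Phi\int[-\eta''\varphi+\eta\,U'(\varphi)]\,dt\Big\rangle . \label{eq:IBP}
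\end{equation}

This identity determines the law of $\varphi$. By approximation, it holds for piecewise linear $\eta$. Fix a grid in $[-L,L]$. Condition on $\varphi$ outside $(-L,L)$ and on the difference between $\varphi$ and its polygonal interpolation. For the remaining grid values, Eq.~(\ref{eq:IBP}) is the ordinary integration-by-parts formula for a density proportional to
\begin{equation}
 \exp\Big\{-4\pi\int_{-L}^{L}\big[\tfrac12\dot\varphi^2+U(\varphi)\big]dt\Big\},
\end{equation}
where the first term is computed on the polygon. As the grid is refined, the difference tends to zero uniformly. So, given its end points, $\varphi$ is a Brownian bridge weighted by $\exp(-4\pi\int U)$.

By the Feynman--Kac formula, the conditional density of $\varphi(0)$ at $u$ is proportional to $K_L(\varphi(-L),u)K_L(u,\varphi(L))$. Here $K_L$ is the heat kernel of
\begin{equation}
 -\frac1{8\pi}\frac{d^2}{d\varphi^2}+4\pi U=\frac{4\pi D^3}{\sigma^4}\,\hat H .
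\end{equation}
This operator has a discrete spectrum and a simple ground state. For $L\to\infty$, the conditional density therefore tends to $\Omega^2$, uniformly for end points in a bounded set. The end points are tight by stationarity, which proves the claim.

\subsection{Continuation to real frequencies}

By the Hellmann--Feynman theorem, the limit in Eq.~(\ref{eq:mlim}) is $I_1\int e^{-\varphi}\Omega^2d\varphi=\lambda'(z)$. The left side of Eq.~(\ref{eq:mlim}) is the Stieltjes transform of $\varepsilon^{-2}dF_\varepsilon(\varepsilon^2\omega)$. The continuity theorem for these transforms gives the convergence of the measures and Eq.~(\ref{eq:main}), up to an additive constant $\lambda'(\infty)$. This constant is zero, since $\lambda$ is concave and increasing, and a shifted trial function gives $\lambda=O(\sqrt z)$. Integration yields
\begin{equation}
 \lambda(z)=\lambda(1)+\int\ln\frac{\omega^2+z}{\omega^2+1}\,dF(\omega).
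\end{equation}
This provides the analytic continuation and Eq.~(\ref{eq:F}), and completes the proof.

The continued function is still an eigenvalue. The shift $\varphi=y+\frac12\ln(I_1z)$ gives
\begin{equation}
 \hat H=-\Lambda\frac{d^2}{dy^2}+2\sqrt{I_1z}\cosh y-\kappa y-\frac\kappa2\ln(I_1z). \label{eq:shift}
\end{equation}
The solutions that decay at $y\to+\infty$ and at $y\to-\infty$ are analytic in the eigenvalue parameter and in $\ln z$, up to and beyond $\arg z=\pi$. Their Wronskian vanishes at $\lambda(z)$ for $z>0$, so it vanishes for the continuation too. Hence every finite boundary value $\lambda(-\omega^2+i0)$ is an eigenvalue of the operator (\ref{eq:shift}) with $\sqrt z=i\omega$. The boundary value is finite for almost every $\omega$.

In the real variable $\varphi$, this eigenfunction decays at $+\infty$ and is a single running wave at $-\infty$. Thus $\pi F(\omega)$ is the half-width of a resonance in the potential $e^\varphi-\kappa\varphi-I_1\omega^2e^{-\varphi}$. A real eigenvalue is impossible, because the decaying solution would then carry no current. Therefore $F(\omega)>0$ for all $\omega>0$: arbitrarily weak fluctuations close the gap in Eq.~(\ref{eq:old}).

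\section{Low-frequency asymptotics}

The shape of the VDOS depends only on $\Lambda/\kappa$. The limit $\Lambda\to0$ and the case $\kappa=0$ are treated rigorously below. The other formulas of this section are standard semiclassical (WKB) evaluations of Eq.~(\ref{eq:F}), for which we do not prove error bounds. The phonon part of the VDOS is of order $\varepsilon$ at these frequencies, so it is not resolved in the limit (\ref{eq:limits}).

\subsection{Weak fluctuations}

For $\Lambda\to0$ and $z>0$, the eigenvalue tends to the minimum of $V$. This minimum lies at $e^\varphi=(\kappa+\sqrt{\kappa^2+4I_1z})/2$. The derivatives converge too, by concavity, so $\lambda'\to I_1e^{-\varphi}$. The inversion of Eq.~(\ref{eq:main}) gives exactly the known result~(\ref{eq:old}).

The first correction to $\lambda$ is the zero-point energy $\sqrt{\Lambda V''/2}=\sqrt{\Lambda/2}\,(\kappa^2+4I_1z)^{1/4}$. For fixed $x=\omega^2/\omega_c^2>1$ it gives
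\begin{equation}
 g(\omega)\simeq\frac{2\sqrt{I_1}}{\pi}\left[\sqrt{\frac{x-1}{x}}+\frac14\sqrt{\frac\Lambda\kappa}\,\frac{\sqrt x}{(x-1)^{3/4}}\right]. \label{eq:weak}
\end{equation}

The expansion fails near $\omega_c$, where the well merges with the barrier. Put $e^\varphi=(\kappa/2)e^{\beta u}$ and $x=1+\beta^2\tau$, with $\beta=(2\Lambda/\kappa)^{1/5}$. Up to a real constant and higher powers of $\beta$,
\begin{equation}
 \hat H\simeq\frac{\kappa\beta^3}{2}\left(-\frac{d^2}{du^2}+\frac{u^3}3+\tau u\right).
\end{equation}
Let $\mathcal E(\tau)$ be the lowest resonance of the cubic oscillator in brackets, taken with $\operatorname{Im}\mathcal E>0$. Then the onset of the boson peak has the universal form
\begin{equation}
 g(\omega)\simeq\frac{2\sqrt{I_1}}{\pi}\,\beta\operatorname{Im}\mathcal E'(\tau),\qquad
 |\omega-\omega_c|\sim\omega_c(\Lambda/\kappa)^{2/5}. \label{eq:edge}
\end{equation}
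For $\tau\gg1$, the complex stationary point gives $\mathcal E'\simeq i\sqrt\tau$, which matches Eq.~(\ref{eq:old}). For $-\tau\gg1$, tunneling gives $\ln g\simeq-\frac{24}{5}|\tau|^{5/4}$. This tail has the Larkin--Ovchinnikov exponent~\cite{LO,SF}, and Eq.~(\ref{eq:edge}) joins it to the square root.

\subsection{Strong fluctuations}

For $0<\kappa\ll\Lambda$, the term $e^\varphi$ acts as a wall at $\varphi\approx\ln\Lambda$. At a distance $s$ to the left of the wall, the potential is $\kappa s$ plus a constant. The lowest level lies within $s\sim(\Lambda/\kappa)^{1/3}$. At larger distances,
\begin{equation}
 \ln\Omega^2\simeq-2\int_0^s\sqrt{\kappa s'/\Lambda}\,ds'=-\frac43\sqrt{\frac\kappa\Lambda}\,s^{3/2}. \label{eq:Airy}
\end{equation}
The term $-I_1\omega^2e^{-\varphi}$ ends the barrier at $s\simeq\ln(\Lambda^2/\omega^2)$. The width of the resonance is set by the tunneling probability, so that
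\begin{equation}
 \ln\frac{F(\omega)}{\Lambda}\simeq-\frac43\sqrt{\frac\kappa\Lambda}\,\Big(\ln\frac{\Lambda^2}{\omega^2}\Big)^{3/2},
 \qquad \ln\frac\Lambda\omega\gg\Big(\frac\Lambda\kappa\Big)^{1/3}. \label{eq:strong}
\end{equation}

\subsection{Isostatic point}

For $\kappa=0$, Eq.~(\ref{eq:shift}) is the modified Mathieu operator. Put $s=\ln(1/z)$ and $y=su$. For $z\to0$, the operator $s^2\hat H$ tends to $-\Lambda\,d^2/du^2$ in the infinite square well $|u|<1/2$. Hence $\lambda\simeq\pi^2\Lambda/s^2$.

The function
\begin{equation}
 f(z)=-\frac{d\lambda}{ds}=\int\frac{z\,dF(\omega)}{\omega^2+z}
\end{equation}
is monotone. So the asymptotics can be differentiated, and $f\simeq2\pi^2\Lambda/s^3$. For every $k>1$, the integral representation also gives
\begin{equation}
 f(z/k)-\frac2kf(z)\le F(\sqrt z)\le\Big(1+\frac1k\Big)f(kz).
\end{equation}
Letting $z\to0$ and then $k\to\infty$, we obtain
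\begin{equation}
 F(\omega)=\frac{\pi^2\Lambda}{4\ln^3(1/\omega)}\,[1+o(1)],\qquad\omega\to0 . \label{eq:iso}
\end{equation}
The averaged theory gives $F\propto\omega$ here. Thus its plateau is replaced, in three dimensions, by a singularity of the type found by Dyson for a disordered chain~\cite{Dyson}.

\section{Young modulus and boson peak frequency}

We define $E$ as the modulus of the effective network with springs $\gamma_i+\gamma_j$, letting $z\to0$ after the limits (\ref{eq:limits}). This modulus lies between the harmonic and the arithmetic mean of the springs. Both means are known from the distribution $\Omega^2$. The average force in the ground state vanishes, which gives $\int e^\varphi\Omega^2d\varphi=\kappa$ at $z=0$. Therefore, for $\kappa>0$,
\begin{equation}
 2\Big(\int e^{-\varphi}\,\Omega^2d\varphi\Big)^{-1}\le E\le2\kappa , \label{eq:E}
\end{equation}
where $\Omega$ is taken at $z=0$. The remaining estimates use the semiclassical formulas above.

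For $\kappa\gg\Lambda$, the variance of $\varphi$ is $\sqrt{\Lambda/2\kappa}$. The two bounds merge, and $E=2\kappa[1-O(\sqrt{\Lambda/\kappa})]$. Maximizing $g(\omega)/\omega^2$ with Eq.~(\ref{eq:weak}), we find
\begin{equation}
 \omega_b\simeq\sqrt{\frac32}\,\omega_c\left(1-\frac{11\cdot2^{5/4}}{64}\sqrt{\frac\Lambda\kappa}\right).
\end{equation}
So the linear relation of~\cite{CBP} holds in this regime.

For $\kappa\ll\Lambda$, we use Eq.~(\ref{eq:strong}) with $s=\ln(\Lambda^2/\omega^2)$. The leading part of $\ln(g/\omega^2)$ is $\frac32s-\frac43\sqrt{\kappa/\Lambda}\,s^{3/2}$, and its maximum lies at $s=9\Lambda/16\kappa$. By Eq.~(\ref{eq:Airy}), the integral in Eq.~(\ref{eq:E}) is governed by the maximum of $s-\frac43\sqrt{\kappa/\Lambda}\,s^{3/2}$, which equals $\Lambda/12\kappa$. To leading order in the exponents,
\begin{equation}
 \omega_b\sim\Lambda\exp\Big(-\frac{9\Lambda}{32\kappa}\Big),\qquad
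 E\gtrsim\Lambda\exp\Big(-\frac{\Lambda}{12\kappa}\Big),\qquad
 \frac{\omega_b}{E}\lesssim\exp\Big(-\frac{19\Lambda}{96\kappa}\Big).
\end{equation}
The peak is now formed by rare soft regions, and the linear relation fails.

The boundary $\kappa\sim\Lambda\sim\sigma^4$ agrees with the Harris criterion~\cite{Harris}. In a region of size $\kappa^{-1/2}$ the density of bonds fluctuates by $\sigma\kappa^{3/4}$, and this exceeds $\kappa$ for $\kappa<\sigma^4$. In jammed packings such fluctuations are suppressed~\cite{HLN}, so the effect is expected mainly in networks whose bonds are placed without this self-organization.

\section{Conclusion}

We have found the VDOS of the random matrix model with a fluctuating number of bonds for all values of $\Lambda/\kappa$. It is determined by one eigenvalue of the operator (\ref{eq:H}), and the previously known shape of the peak is its classical limit. The fluctuations fill the range below $\omega_c$ and turn the isostatic plateau into the singularity (\ref{eq:iso}). The semiclassical analysis gives the universal onset (\ref{eq:edge}) and shows that the law $\omega_b\propto E$ is restricted to $\kappa\gtrsim\Lambda$.

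The solution is proved in the limit (\ref{eq:limits}). This limit does not cover the numerical model of~\cite{CBP}, where $n=1$ and bonds are inserted at single sites. If the result extends to that model, with $\sigma^2\simeq\kappa$, then the onset of the peak has a width of order $\kappa^{7/5}$. For small $\kappa$ this would exceed the width $\kappa^{3/2}$ of the averaged theory. This extension remains a conjecture.

\end{document}
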